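\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notations}[lemma]{Notations}
\newtheorem{example}[lemma]{Example}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Integral monodromy via fixed point sets]
{The integral monodromy of quasihomogeneous singularities
via fixed point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


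\begin{abstract}
Orlik predicted in 1972 how the Milnor lattice of an isolated
quasihomogeneous singularity splits into cyclic $\Z[t]$-modules.
Hertling and Mase confirmed this for chain type and cycle type
singularities and showed that it is inherited by Thom-Sebastiani
sums. We give a short proof of their theorem. The Milnor fiber is
compared with the fixed point set of a power of the monodromy.
This shows that the prediction always holds locally on
$\operatorname{Spec}\Z[t]$, and that it holds globally for chains and
cycles. An elementary local-global principle then gives the sums.
Orlik's formula for the homology of the link follows for all isolated
quasihomogeneous singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{c1}

\noindent
Over $\Q$, the characteristic polynomial determines a matrix of finite
order up to conjugacy. Over $\Z$ it does not, as $\Z[t]$ is not a
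principal ideal domain. Orlik conjectured that the monodromy of an
isolated quasihomogeneous singularity can nevertheless be brought into
rational canonical form over $\Z$. The main result in this direction
is a theorem of Hertling and Mase. This paper gives a short proof of
all its parts.

We first fix the language and state the conjecture and the theorem.
Then we state the two results from which the theorem will be deduced.

\begin{definition}\label{t1.1}
(a) A {\it lattice} is a $\Z[t]$-module which is free of finite rank
over $\Z$ and on which $t$ acts as an automorphism of finite order.
An {\it Orlik block} is a lattice $\Z[t]/(p)$, where $p$ is a product
of distinct cyclotomic polynomials.

\medskip
(b) Let $R$ be $\Z[t]$ or its localization $\Z[t]_\mm$ at a maximal
ideal $\mm$. An $R$-module is {\it standard} if it is isomorphic to
\begin{equation}\label{1.1}
R/(p_1)\oplus\dots\oplus R/(p_k)\quad\text{with}\quad
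p_k\mid\dots\mid p_2\mid p_1\mid t^d-1\ \text{ in }R
\end{equation}
for some $d\in\N=\{1,2,\dots\}$. For $R=\Z[t]$, such an isomorphism is
a {\it standard decomposition into Orlik blocks} in the sense of
\cite{HM22-1}.

\medskip
(c) A lattice $H$ is {\it locally standard} if $H_\mm$ is a standard
$\Z[t]_\mm$-module for each maximal ideal $\mm\subset\Z[t]$.

\medskip
(d) A lattice is {\it monogenic} if it is the underlying module of a
$\Z[t]$-algebra which is generated as an algebra by one element.
\end{definition}

Let $f\in\C[x_1,\dots,x_n]$ be an {\it isolated quasihomogeneous
singularity}. This means that $0$ is the only critical point of $f$,
and that all monomials of $f$ have degree $1$ with respect to some
weights $w_1,\dots,w_n\in\Q\cap(0,1)$. The {\it Milnor lattice} is the
reduced homology group $H_f:=\widetilde H_{n-1}(f^{-1}(1),\Z)$, with
$t$ acting as the monodromy.

\begin{conjecture}\label{t1.2}
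\cite[Conjecture 3.1]{Or72}
The Milnor lattice of every isolated quasihomogeneous singularity is
standard.
\end{conjecture}

The singularities of {\it chain type} and of {\it cycle type} are,
respectively,
\begin{align}
&x_1^{a_1+1}+x_1x_2^{a_2}+\dots+x_{n-1}x_n^{a_n}
&&(n\geq1),\label{1.2}\\
&x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}x_1
&&(n\geq2).\label{1.3}
\end{align}
Here $a_j\in\N$, and in \eqref{1.3} with $n$ even one demands
$a_1a_3\cdots a_{n-1}>1$ and $a_2a_4\cdots a_n>1$. They are isolated
quasihomogeneous singularities (see \cite[section 4]{HZ19}).
The {\it Thom-Sebastiani sum} $f+g$ is the sum of two singularities in
disjoint sets of variables.

\begin{theorem}\label{t1.3}
{\rm (Hertling and Mase \cite[Theorem 1.3]{HM22-1}, \cite{HM22-2})}
Conjecture \ref{t1.2} is true for

(a) every chain type singularity,

(b) every cycle type singularity,

(c) the Thom-Sebastiani sum of any two isolated quasihomogeneous
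singularities for which it is true,

(d) every iterated Thom-Sebastiani sum of singularities of chain type
and of cycle type.
\end{theorem}

It will follow in a few lines from the next two theorems.

\begin{theorem}\label{t1.4}
Let $f$ be an isolated quasihomogeneous singularity, and let $d_j$ be
the denominator of the weight $w_j$ in lowest terms.

(a) $H_f$ is locally standard.

(b) If the set $\{d_1,\dots,d_n\}$ is totally ordered by divisibility,
then $H_f$ is standard.
\end{theorem}

\begin{theorem}\label{t1.5}
A locally standard lattice which is a direct sum of monogenic lattices
is standard.
\end{theorem}

Chains and cycles satisfy the hypothesis of Theorem \ref{t1.4} (b).
A tensor product of two Orlik blocks is monogenic, so Theorem
\ref{t1.4} (a) for $f+g$ and Theorem \ref{t1.5} give the
Thom-Sebastiani sums.

The idea behind Theorem \ref{t1.4} is as follows. The fixed point set
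of a power of the monodromy is the Milnor fiber of a singularity $f'$
in fewer variables. If the monodromy group acts freely on the
complement, then $H_f$ is an iterated syzygy of $H_{f'}$ over the group
ring $\Z[t]/(t^d-1)$. Taking a syzygy replaces each $p_i$ in
\eqref{1.1} by $(t^d-1)/p_i$. This just reverses the chain of divisors.
After localization at a maximal ideal, a suitable power always exists,
because only the stabilizers of order divisible by one fixed prime
matter.

The original proof of Theorem \ref{t1.3} treats the three cases by
separate means. Part (a) uses a theorem of Orlik and Randell
\cite{OR77} and a determinant calculation with resultants and
discriminants of cyclotomic polynomials. Part (b) is the paper
\cite{HM22-2}, which corrects work of Cooper \cite{Co82} and uses
explicit cycles and a spectral sequence. Part (c) uses a much longer
determinant calculation and the combinatorics of {\it excellent orders}
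\cite[sections 7--9 and 12]{HM22-1}. None of these results is used
here. We rely only on the textbook algebra in Theorem \ref{t2.2}, the
classical topology in Theorem \ref{t5.1}, and the formula \eqref{6.1}
of Sebastiani and Thom.

Several ideas come from earlier work. Comparing a space with a fixed
point set through the relative chain complex is the method of Smith
theory, see \cite{Sw60} and \cite[Chapter VII]{Br82}. The fixed point
sets of the powers of the monodromy were used in \cite[\S 9]{Mi68} and
\cite{MO70} to find the characteristic polynomial, see also
\cite{Wa80}. Their weight systems appear in the proof of
\cite[Theorem 12.1]{HM22-1}, which concerns multiplicities of
eigenvalues. The generators in Lemma \ref{t4.1}, namely powers of one
element corrected by lower powers, are those of
\cite[Theorem 3.1 and section 8]{HM22-1}. A related fact on Fitting
ideals of algebras with one generator is due to Gruson and Peskine
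\cite{GP82}. The exchange of two blocks in Lemma \ref{t4.2} and its
iteration occur in \cite[Theorems 5.1 and 9.6]{HM22-1}. The new point
in section \ref{c4} is that local standardness alone makes both steps
work.

Section \ref{c2} contains preliminaries. Section \ref{c3} treats
syzygies, and section \ref{c4} proves Theorem \ref{t1.5}. These three
sections are pure algebra. Theorem \ref{t1.4} is proved in section
\ref{c5}, and Theorem \ref{t1.3} in section \ref{c6}. Section \ref{c7}
is not needed for the proofs. It derives the homology of the link and
says what remains open.

\section{Notations and classical facts}\label{c2}

\begin{notations}\label{t2.1}
(i) $R$ always denotes $\Z[t]$ or $\Z[t]_\mm$ for a maximal ideal
$\mm$. It is a unique factorization domain and is flat over $\Z[t]$.
We write $M_R:=M\otimes_{\Z[t]}R$. Each maximal ideal of $\Z[t]$
contains exactly one prime number. Units are allowed among the $p_i$
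in \eqref{1.1}. They contribute zero summands.

\medskip
(ii) For $i\in\N$, the $i$-th {\it elementary divisor} $p_i$ of a
lattice $H$ is the product of those cyclotomic polynomials which have
multiplicity at least $i$ in the characteristic polynomial of $t$ on
$H$. Thus $p_{i+1}\mid p_i$, almost all $p_i$ are $1$, and
$\sum_i\deg p_i$ is the rank of $H$.

\medskip
(iii) A module $P$ over a ring $\Lambda$ is {\it stably free} if
$P\oplus\Lambda^a\cong\Lambda^b$ for some integers $a,b\geq0$. If two
terms of a split short exact sequence are stably free, so is the third.
\end{notations}

\begin{theorem}\label{t2.2}
Let $\Lambda$ be a commutative noetherian ring. All modules below are
finitely generated.

(a) {\rm (Schanuel \cite[VIII.4]{Br82})} If two surjections $P\to B$
and $P'\to B$ with $P,P'$ projective have the kernels $A$ and $A'$,
then $A\oplus P'\cong A'\oplus P$.

(b) {\rm (Bass \cite[Theorem 11.1]{Ba64})} If $\dim\Lambda\leq1$ and
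$(y_1,y_2,z)=\Lambda$, then $(y_1+c_1z,\,y_2+c_2z)=\Lambda$ for some
$c_1,c_2\in\Lambda$.

(c) {\rm (Auslander-Buchsbaum \cite[Theorem 19.1]{Ma86})} If $\Lambda$
is local and $Q\neq0$ has finite projective dimension, then
$\pd Q=\depth\Lambda-\depth Q$.

(d) {\rm (Krull-Schmidt-Azumaya \cite[(19.21)]{La01})} If
$M_1,\dots,M_k$ have local endomorphism rings, then each direct summand
of $\bigoplus_iM_i$ is isomorphic to $\bigoplus_{i\in I}M_i$ for some
subset $I\subset\{1,\dots,k\}$.
\end{theorem}

\begin{lemma}\label{t2.3}
Let $H$ be a locally standard lattice with elementary divisors $p_i$.

(a) For $R=\Z[t]_\mm$ one has $H_\mm\cong\bigoplus_jR/(p_j)$. In
particular, $p_iH_\mm$ can be generated by $i-1$ elements.

(b) Each direct summand of $H$ is locally standard.
\end{lemma}

{\bf Proof:}
(a) Let $H_\mm\cong\bigoplus_jR/(q_j)$ be as in \eqref{1.1}. Up to
units, the $p_j$ and the $q_j$ are products of distinct cyclotomic
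polynomials $\Phi\in\mm$. For such a $\Phi$, the field $\Q[t]/(\Phi)$
is an $R$-algebra. Tensoring with it shows that the number of $j$ with
$\Phi\mid q_j$ is the multiplicity of $\Phi$ in the characteristic
polynomial. As $q_{j+1}\mid q_j$, we get
$\Phi\mid q_j\Leftrightarrow\Phi\mid p_j$. So $(q_j)=(p_j)$. Finally,
$p_i$ kills the summands with $j\geq i$.

(b) The endomorphism ring of a nonzero summand $R/(p_j)$ of $H_\mm$ is
the local ring $R/(p_j)$. So Theorem \ref{t2.2} (d) applies, and a
partial sum of \eqref{1.1} is standard. \hfill$\Box$

\section{Syzygies of standard modules}\label{c3}

\noindent
In this section we fix $R$ and $d\in\N$, and we put
$$u:=t^d-1,\qquad \Lambda:=R/(u).$$
The ring $\Lambda$ is the integral group ring of a cyclic group or a
localization of it. So it has dimension at most $1$ and no
$\Z$-torsion. The first lemma cancels free summands, by an argument in
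the manner of \cite{Ba64}.

\begin{lemma}\label{t3.1}
If $M$ is a $\Lambda$-module and $M\oplus\Lambda$ is standard, then $M$
is standard.
\end{lemma}

{\bf Proof:}
Write $N:=M\oplus\Lambda=\bigoplus_{i=1}^kRe_i$ with
$Re_i\cong R/(p_i)$ as in \eqref{1.1} and $k\geq2$. The annihilator of
$N$ is $(p_1)=(u)$. Put $N':=\bigoplus_{i\geq3}Re_i$, and let
$\varphi:N\to\Lambda$ be the projection with kernel $M$.

For some $v\in N'$, the elements $\varphi(e_1),\varphi(e_2),\varphi(v)$
generate $\Lambda$. By Theorem \ref{t2.2} (b), so do
$\varphi(e_1+c_1v)$ and $\varphi(e_2+c_2v)$ for some $c_1,c_2$. Because
$p_1v=p_2v=0$, there is an automorphism of $N$ which is the identity on
$N'$ and sends $e_i$ to $e_i+c_iv$ for $i=1,2$. Hence we may assume that
$\varphi(s)=1$ for some $s=a_1e_1+a_2e_2$ with $a_1,a_2\in\Lambda$. Then
$$M\cong N/\Lambda s\cong
\Lambda^2/\langle(a_1,a_2),(0,p_2)\rangle\ \oplus\ N'.$$
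As $a_1$ and $a_2$ generate the unit ideal, the map
$(y_1,y_2)\mapsto a_1y_2-a_2y_1$ identifies
$\Lambda^2/\langle(a_1,a_2)\rangle$ with $\Lambda$. So the first summand
is $\Lambda/(a_1p_2)$. In $\Lambda$ we have
$p_2=\varphi(p_2s)=a_1p_2\varphi(e_1)$, thus $(a_1p_2)=(p_2)$. Therefore
$M\cong\bigoplus_{i\geq2}R/(p_i)$. \hfill$\Box$

\begin{lemma}\label{t3.2}
Let $0\to A\to P_b\to\dots\to P_a\to B\to0$ with $a\leq b$ be an exact
sequence of $\Lambda$-modules in which all $P_i$ are stably free. If
$B$ is standard, then $A$ is standard.
\end{lemma}

{\bf Proof:}
By induction on the length, it suffices to treat a sequence
$0\to A\to P\to B\to0$. Write $B$ as in \eqref{1.1}. Then $p_1\mid u$,
because $uB=0$. The natural surjection $\Lambda^k\to B$ has the kernel
$\bigoplus_i(p_i)/(u)\cong\bigoplus_iR/(u/p_i)$. By Theorem
\ref{t2.2} (a),
$$A\oplus\Lambda^k\cong P\oplus R/(u/p_k)\oplus\dots\oplus R/(u/p_1).$$
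Add copies of $\Lambda=R/(u)$ to both sides until $P$ becomes free.
Then the right hand side is standard, since
$(u/p_1)\mid\dots\mid(u/p_k)\mid u$. Now Lemma \ref{t3.1} removes the
copies of $\Lambda$ on the left, one at a time. \hfill$\Box$

\medskip
Such exact sequences will come from the following familiar truncation.

\begin{lemma}\label{t3.3}
Let $C$ be a bounded chain complex of finitely generated free
$\Lambda$-modules, and let $a\leq b$. Suppose that $H_i(C)=0$ for
$i\notin[a,b]$ and that $H_b(C)$ has no $\Z$-torsion. Then there is a
complex $0\to P_b\to\dots\to P_a\to0$ of stably free $\Lambda$-modules
with the same homology modules as $C$.
\end{lemma}

{\bf Proof:}
Let $Z_i\subset C_i$ be the cycles. For $i\leq a$, the sequence
$0\to Z_i\to C_i\to Z_{i-1}\to0$ is exact. By induction from the lowest
degree, it splits and $Z_i$ is stably free. Replace $C_a$ by $Z_a$ and
all lower terms by $0$. This keeps the homology.

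In the new complex, $Q:=C_b/\partial C_{b+1}$ has the finite resolution
$\dots\to C_{b+1}\to C_b\to Q\to0$ by stably free modules. The exact
sequence $0\to H_b(C)\to Q\to C_{b-1}$ shows that $Q$ has no
$\Z$-torsion. Each maximal ideal $\mathfrak n\subset\Lambda$ contains a
prime number. So $Q_{\mathfrak n}=0$ or
$\depth Q_{\mathfrak n}\geq1\geq\depth\Lambda_{\mathfrak n}$. By Theorem
\ref{t2.2} (c), $Q$ is projective. Hence the resolution splits, and $Q$
is stably free. Replace $C_b$ by $Q$ and all higher terms by $0$.
\hfill$\Box$

\section{When is a locally standard lattice standard?}\label{c4}

\noindent
This section proves Theorem \ref{t1.5}. Two special cases come first.

\begin{lemma}\label{t4.1}
A locally standard monogenic lattice $A$ is standard.
\end{lemma}

{\bf Proof:}
Let $x$ generate $A$ as a $\Z[t]$-algebra, and let $p_1,p_2,\dots$ be
the elementary divisors. We claim that for each $i\in\N$
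\begin{equation}\label{4.1}
p_iA=\sum_{0\leq j<i-1}\Z[t]\cdot p_ix^j.
\end{equation}
By Nakayama's lemma it suffices to check this in
$W:=p_iA/\mm p_iA$, for each maximal ideal $\mm$. By Lemma
\ref{t2.3} (a), $W$ has dimension at most $i-1$ over the field
$\Z[t]/\mm$. Multiplication by $x$ is an endomorphism of $W$, and $W$ is
spanned by the classes of $p_i,\,p_ix,\,p_ix^2,\dots$. By the
Cayley-Hamilton theorem, the first $i-1$ of them suffice. This proves
\eqref{4.1}.

Applying \eqref{4.1} to $p_ix^{i-1}\in p_iA$, we find an element
$$e_i\in x^{i-1}+\sum_{0\leq j<i-1}\Z[t]\cdot x^j
\quad\text{with}\quad p_ie_i=0.$$
Choose $k$ with $p_{k+1}=1$. By \eqref{4.1} for $i=k+1$, the elements
$1,x,\dots,x^{k-1}$ generate the module $A$. So do $e_1,\dots,e_k$. We
obtain a surjection $\bigoplus_{i=1}^k\Z[t]/(p_i)\to A$ between
lattices of equal rank. It is an isomorphism. \hfill$\Box$

\begin{lemma}\label{t4.2}
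If a sum $H=\Z[t]/(p)\oplus\Z[t]/(q)$ of two Orlik blocks is locally
standard, then $H\cong\Z[t]/(\lcm(p,q))\oplus\Z[t]/(\gcd(p,q))$.
\end{lemma}

{\bf Proof:}
Write $p=ca$ and $q=cb$ with $c=\gcd(p,q)$. The second elementary
divisor of $H$ is $c$. By Lemma \ref{t2.3} (a), the module
$cH\cong\Z[t]/(a)\oplus\Z[t]/(b)$ is cyclic at each maximal ideal. So no
maximal ideal contains both $a$ and $b$, and $\alpha a+\beta b=1$ for
some $\alpha,\beta\in\Z[t]$. In the identity
$$\begin{pmatrix}\alpha&\beta\\-b&a\end{pmatrix}
\begin{pmatrix}ca&0\\0&cb\end{pmatrix}
\begin{pmatrix}1&-\beta b\\1&\alpha a\end{pmatrix}
=\begin{pmatrix}c&0\\0&cab\end{pmatrix},$$
the two outer factors on the left have determinant $1$. So the two
diagonal matrices have isomorphic cokernels. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t1.5}:}
Let $H$ be the lattice. All its direct summands are locally standard by
Lemma \ref{t2.3} (b). So Lemma \ref{t4.1} applies to the monogenic
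summands, and $H\cong\bigoplus_{i=1}^m\Z[t]/(q_i)$ is a sum of Orlik
blocks. For the same reason, Lemma \ref{t4.2} applies to any two blocks
in any such decomposition of $H$. Use it at the positions
$(1,2),(1,3),\dots,(1,m)$ in turn, always placing the least common
multiple first. Afterwards each $q_i$ divides $q_1$. The same procedure
for $q_2,\dots,q_m$, and so on, leads to $q_m\mid\dots\mid q_1$.
\hfill$\Box$

\section{Fixed point sets of powers of the monodromy}\label{c5}

\noindent
Let $f$, $w_j$ and $d_j$ be as in Theorem \ref{t1.4}. Put
$F:=f^{-1}(1)$, $d:=\lcm(d_1,\dots,d_n)$ and
$$h(x_1,\dots,x_n):=(e^{2\pi iw_1}x_1,\dots,e^{2\pi iw_n}x_n).$$
The map $h$ is unitary of order $d$, and $f\circ h=f$. The orbit of a
point $x$ under $h$ has the length
\begin{equation}\label{5.1}
r(x)=\lcm(d_j\,|\,x_j\neq0).
\end{equation}
We need two facts from topology.

\begin{theorem}\label{t5.1}
(a) {\rm (Milnor \cite[Theorem 6.5 and Lemma 9.4]{Mi68})}
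$\widetilde H_i(F,\Z)=0$ for $i\neq n-1$. The group
$H_f=\widetilde H_{n-1}(F,\Z)$ is free of finite rank, and $h$ induces
the monodromy on it.

(b) {\rm (Illman \cite{Il78})} A compact smooth manifold, possibly with
boundary, with a smooth action of a finite group has a finite
triangulation for which the action is simplicial.
\end{theorem}

As the start of an induction we admit $n=0$. Then $F=\emptyset$ and
$H_f=\widetilde H_{-1}(\emptyset,\Z)=\Z[t]/(t-1)$. Theorem
\ref{t5.1} (a) remains true.

\begin{lemma}\label{t5.2}
Let $c<d$ be a positive divisor of $d$. Let $V'\subset\C^n$ be the
fixed space of $h^c$. Its coordinates are the $x_j$ with $d_j\mid c$.
Put $n':=\dim V'<n$, $f':=f|_{V'}$ and $F':=F\cap V'$.

(a) $f'$ is an isolated quasihomogeneous singularity with the weights
$w_j$ for $d_j\mid c$. Its monodromy is induced by $h|_{F'}$.

(b) Let $\Lambda=R/(t^d-1)$, and suppose that
\begin{equation}\label{5.2}
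R/(t^{r(x)}-1)\text{ is }\Lambda\text{ or }0
\qquad\text{for each }x\in F-F'.
\end{equation}
Then there is an exact sequence
\begin{equation}\label{5.3}
0\to(H_f)_R\to P_{n-1}\to\dots\to P_{n'}\to(H_{f'})_R\to0
\end{equation}
of $\Lambda$-modules in which all $P_i$ are stably free.
\end{lemma}

{\bf Proof:}
(a) Differentiating $f\circ h^c=f$ at a point $x\in V'$ gives
$e^{2\pi icw_j}\partial_jf(x)=\partial_jf(x)$. So $\partial_jf(x)=0$ if
$d_j\nmid c$. Therefore each critical point of $f'$ is a critical point
of $f$. The other statements are clear.

(b) The proper function $|x|^2$ has only finitely many critical values
on $F$ and on $F'$ \cite[Corollary 2.8]{Mi68}. So the intersections $X$
and $X'$ of $F$ and $F'$ with a large closed ball around $0$ are compact
$h$-invariant manifolds with boundary, and they are deformation retracts
of $F$ and $F'$.

Triangulate $X$ by Theorem \ref{t5.1} (b) and pass to the barycentric
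subdivision. Then a power of $h$ which preserves a simplex fixes it
pointwise. So the fixed point set $X'$ of $h^c$ is a subcomplex. The
relative simplicial chain groups $C_i(X,X')$ are $\Z[t]$-modules, with
$t$ acting as $h$. They have one direct summand $\Z[t]/(t^{r(x)}-1)$ for
each orbit of $i$-simplices not in $X'$, where $x$ is the barycenter of
a simplex in the orbit. By \eqref{5.2}, $C:=C_*(X,X')_R$ is a bounded
complex of finitely generated free $\Lambda$-modules. By flatness,
$H_i(C)=H_i(F,F')_R$.

This homology is read off from Theorem \ref{t5.1} (a) for $f$ and $f'$
and the long exact sequence of the pair $(F,F')$ in reduced homology.

If $n'<n-1$, it is $(H_f)_R$ in degree $n-1$, $(H_{f'})_R$ in degree
$n'$, and $0$ in all other degrees. Lemma \ref{t3.3} with
$[a,b]=[n',n-1]$ gives \eqref{5.3}.

If $n'=n-1$, it is concentrated in degree $n-1$, and the sequence
$$0\to(H_f)_R\to H_{n-1}(C)\to(H_{f'})_R\to0$$
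is exact. So $H_{n-1}(C)$ has no $\Z$-torsion. It is stably free by
Lemma \ref{t3.3} with $a=b=n-1$. Again we have \eqref{5.3}.
\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t1.4}:}
For part (a) let $R=\Z[t]_\mm$ with $\mm$ any maximal ideal. For part
(b) let $R=\Z[t]$. We show by induction on $n$ that $(H_f)_R$ is
standard. This is clear for $n=0$. Let $n\geq1$, so that $d\geq2$. We
choose a divisor $c<d$ of $d$ which satisfies \eqref{5.2}. Observe that
$r(x)\mid d$ and $r(x)\nmid c$ for $x\in F-F'$.

In part (a), let $\ell$ be the prime number in $\mm$. Put $c:=d/\ell$
if $\ell\mid d$, and $c:=1$ otherwise. Let $x\in F-F'$ and $r:=r(x)$.
In both cases $\ell\nmid d/r$. If $t^r-1\notin\mm$, then
$R/(t^r-1)=0$. If $t^r-1\in\mm$, then
$$\frac{t^d-1}{t^r-1}=1+t^r+\dots+t^{d-r}\equiv\frac dr\not\equiv0
\mod\mm.$$
So this quotient is a unit in $R$, and $R/(t^r-1)=\Lambda$.

In part (b), let $c$ be the largest element of $\{1,d_1,\dots,d_n\}$
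which is smaller than $d$. Let $x\in F-F'$. By \eqref{5.1} and the
hypothesis, $r(x)$ is one of the $d_j$. It does not divide $c$, so it
equals $d$.

Thus \eqref{5.2} holds in both parts. The hypothesis of part (b) passes
from $f$ to $f'$. By induction $(H_{f'})_R$ is standard. By \eqref{5.3}
and Lemma \ref{t3.2}, so is $(H_f)_R$. \hfill$\Box$

\begin{example}\label{t5.3}
The singularity $D_5$, $f=x_1^4+x_1x_2^2$, has the weights
$(\frac14,\frac38)$. The induction starts with the block of $t-1$. One
syzygy over $\Z[t]/(t^4-1)$ gives the block of $(t^4-1)/(t-1)$, which is
the Milnor lattice of $x_1^4$. One more syzygy, over $\Z[t]/(t^8-1)$,
gives $H_f\cong\Z[t]/((t^4+1)(t-1))$. No free summands occur, as the
Milnor numbers are $3$ and $5$.
\end{example}

\section{Chains, cycles and Thom-Sebastiani sums}\label{c6}

\noindent
{\bf Proof of Theorem \ref{t1.3}:}
(a) The weights of \eqref{1.2} satisfy $w_{j-1}=1-a_jw_j$ for
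$2\leq j\leq n$. Hence $d_1\mid d_2\mid\dots\mid d_n$, and Theorem
\ref{t1.4} (b) applies.

\medskip
(b) The weights of \eqref{1.3} satisfy $w_{j+1}=1-a_jw_j$, with indices
modulo $n$. Hence $d_{j+1}\mid d_j$ for all $j$. So all $d_j$ are equal,
and Theorem \ref{t1.4} (b) applies.

\medskip
(c) The theorem of Sebastiani and Thom \cite{ST71} states that
\begin{equation}\label{6.1}
H_{f+g}\cong H_f\otimes_\Z H_g,\qquad
\text{with }t\text{ acting as }t\otimes t.
\end{equation}
If $H_f$ and $H_g$ are standard, then $H_{f+g}$ is therefore a direct
sum of lattices
$$\Z[x,y]/(p(x),q(y)),\qquad\text{with }t\text{ acting as }xy.$$
In such a ring $x^d=1$ for some $d\in\N$, so $y=tx^{d-1}$. Thus $x$
generates it as a $\Z[t]$-algebra, and it is monogenic. By Theorem
\ref{t1.4} (a), $H_{f+g}$ is locally standard. By Theorem \ref{t1.5},
it is standard.

\medskip
(d) This follows from (a), (b) and (c) by induction on the number of
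summands. \hfill$\Box$

\section{The homology of the link, and what remains open}\label{c7}

\noindent
Orlik also made a weaker conjecture \cite[Conjecture 3.2]{Or72}, on the
link $K:=f^{-1}(0)\cap S^{2n-1}$. Its history is described in
\cite[section 13]{HM22-1}. Recent applications such as \cite{CL26} and
\cite{IK26} rely on the case covered by Theorem \ref{t1.3} (d), and we
know of no earlier proof in general. But this conjecture is of a local
nature, so Theorem \ref{t1.4} (a) settles it.

\begin{corollary}\label{t7.1}
Let $f$ be any isolated quasihomogeneous singularity in $n\geq3$
variables, and let $p_i$ be the elementary divisors of $H_f$. Then
$$H_{n-2}(K,\Z)\cong\bigoplus_i\Z/p_i(1)\Z.$$
\end{corollary}

{\bf Proof:}
The Wang sequence and Alexander duality give
$H_{n-2}(K,\Z)\cong H_f/(t-1)H_f$ \cite[\S 8]{Mi68}, \cite{Or72}. Let
$\ell$ be a prime number and $\mm=(\ell,t-1)$. Then
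$\Z[t]_\mm/(t-1)=\Z_{(\ell)}$. By Theorem \ref{t1.4} (a) and Lemma
\ref{t2.3} (a), the two groups become isomorphic after tensoring with
$\Z_{(\ell)}$. They are finitely generated and $\ell$ is arbitrary, so
they are isomorphic. \hfill$\Box$

\begin{remarks}\label{t7.2}
(i) Theorem \ref{t1.4} (b) puts no condition on the monomials of $f$.
Together with Theorem \ref{t1.3} (c), it gives Conjecture \ref{t1.2} for
all iterated Thom-Sebastiani sums of singularities whose denominators
are totally ordered by divisibility.

\medskip
(ii) Neither hypothesis of Theorem \ref{t1.5} can be dropped. The tensor
product of two Orlik blocks in \cite[Examples 7.7 (iii)]{HM22-1} is
monogenic and not standard. A non-principal ideal of
$\Z[e^{2\pi i/23}]$, with $t$ acting as $e^{2\pi i/23}$, is locally
standard and not standard.

\medskip
(iii) Conjecture \ref{t1.2} in full generality is not proved here. By
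Theorem \ref{t1.4} (a), only the passage from local to global is
missing. The open question is whether an obstruction like the ideal
class in (ii) can occur for a Milnor lattice.
\end{remarks}

\end{document}
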